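\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\leftrightarrow}

\title{A short proof of the global identifiability criterion\\
for linear structural equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drton, Foygel and Sullivant determined the mixed graphs whose linear
structural equation model has an injective parametrization, and showed that
the inverse is then rational. We give a short, self-contained proof. When the
stepwise inversion of the parametrization breaks down, a forbidden subgraph
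can be read off from the support of a single vector. When a forbidden
subgraph is present, its root variable can be made independent of all others,
and changing the sign of that variable produces a second point in the same
fiber. Directed cycles are excluded by a one-line identity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,D,B)$ be a mixed graph on $V=\{1,\dots,m\}$, with a set $D$ of
directed edges $i\to j$, a set $B$ of bidirected edges $i\bi j$, and no
self-loops. Two nodes may be joined by edges of both kinds. If $i\to j$ is in
$D$, then $i$ is a parent of $j$ and $j$ is a child of $i$. We call $G$
acyclic if $D$ contains no directed cycle. For $A\subseteq V$, the edges with
both ends in $A$ form the induced subgraph $G_A=(A,D_A,B_A)$.

The parameters attached to $G$ are two real $m\times m$ matrices. The first,
$\Lambda=(\lambda_{ij})$, ranges over the set $\R^D_{\mathrm{reg}}$ of
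matrices for which $I-\Lambda$ is invertible and $\lambda_{ij}=0$ unless
$i\to j\in D$. The second, $\Omega=(\omega_{ij})$, ranges over the set
$\PD(B)$ of symmetric positive definite matrices for which $\omega_{ij}=0$
unless $i=j$ or $i\bi j\in B$. Throughout, we abbreviate $L=I-\Lambda$.

\begin{definition}
The linear structural equation model of $G$ consists of the centered normal
distributions whose covariance matrix lies in the image of
\[
\phi_G\colon \R^D_{\mathrm{reg}}\times\PD(B)\to\R^{m\times m},
\qquad (\Lambda,\Omega)\mapsto \Sigma=L^{-T}\Omega L^{-1}.
\]
The model is \emph{globally identifiable} if $\phi_G$ is injective.
\end{definition}

Thus $\Sigma$ is the covariance matrix of the solution $Y$ of
$Y=\Lambda^TY+\varepsilon$ when $\varepsilon$ has covariance matrix $\Omega$.
Drton, Foygel and Sullivant \cite{dfs} characterized global identifiability
in two theorems, the second of which is their main result. In its statement,
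an \emph{arborescence converging to $v$} on a set $A$ of at least two nodes is
a tree that spans $A$ and has all its edges directed toward $v$.

\begin{theorem}[\cite{dfs}]\label{thm:cyclic}
If $G$ has a directed cycle, then $\phi_G$ is not injective.
\end{theorem}

\begin{theorem}[\cite{dfs}]\label{thm:main}
Let $G$ be acyclic. Then $\phi_G$ is injective if and only if there is no
set $A\subseteq V$ such that $D_A$ contains a converging arborescence on $A$
and $(A,B_A)$ is connected. In the injective case, the inverse of $\phi_G$
is rational.
\end{theorem}

The purpose of this note is to prove both theorems directly, using only
elementary linear algebra. We work with the graphical condition in the
following form.

\begin{definition}\label{def:obs}
In an acyclic mixed graph, a set $A$ of at least two nodes is an
\emph{obstruction} with root $v\in A$ if
\begin{enumerate}
\item[(a)] every node of $A\setminus\{v\}$ has a child in $A$, and
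\item[(b)] $(A,B_A)$ is connected.
\end{enumerate}
\end{definition}

The obstructions are exactly the sets excluded in Theorem~\ref{thm:main}. An
arborescence converging to $v$ clearly gives (a). Conversely, given (a),
select one edge of $D_A$ leaving each node of $A\setminus\{v\}$. By
acyclicity, a walk along selected edges must stop, and it can stop only at
$v$. The $|A|-1$ selected edges therefore form an arborescence converging
to~$v$.

Section~\ref{sec:prior} explains which ideas are inherited and what has been
simplified. Section~\ref{sec:inversion} sets up the inversion of $\phi_G$.
The two directions of Theorem~\ref{thm:main} are proven in
Sections~\ref{sec:necessity} and~\ref{sec:sufficiency}, and
Theorem~\ref{thm:cyclic} in Section~\ref{sec:cyclic}.
Section~\ref{sec:conclusion} records a consequence of the proof.

\section{Prior work}\label{sec:prior}

The two theorems are reviewed in \cite[Section~7]{survey}. Their graphical
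condition had appeared earlier in nonparametric causal inference, as the
absence of C-trees \cite{sp}, and the acyclic graphs satisfying it are now
called arid \cite{ser}. We know of no complete proof shorter than the
original one in \cite{dfs}, so that is the proof with which we compare.

The stepwise inversion in Section~\ref{sec:inversion} is not new. Its rank
condition is that of \cite[Lemma~2]{dfs}, of which we need only one
direction. We derive it from equations in which $\Omega$ has been eliminated,
as Foygel, Draisma and Drton do for the half-trek criterion \cite{fdd}.

For sufficiency, \cite{dfs} passes to a minimal noninjective induced
subgraph. This requires showing that a rank defect survives restriction to
the ancestors of a node and to its bidirected component, which occupies
Propositions~2--4 and Lemmas~6--8 there and involves an inductive cancellation
of sums over paths. We keep the use of a positive definite principal
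submatrix from Lemma~6 of that paper. The new step is to apply it to the
components of the support of a vector, rather than to the components of $G$.
This yields the obstruction at once, with no restriction of parameters, path
sums or minimal counterexample.

For necessity, \cite{dfs} reduces to a pair of spanning trees and produces a
rank defect by describing a union of column spaces and completing a matrix
built from a graph Laplacian (Lemmas~1--5 there). We borrow the Laplacian and
the all-ones vector. The resulting point is also a Gaussian analogue of the
parity construction of Shpitser and Pearl \cite{sp}, in which each latent
variable reaches the root twice and cancels. The simplification is that a sign
change at this point exhibits two preimages explicitly, so that neither a rank
criterion nor a lemma on subgraphs is needed.

Finally, Theorem~\ref{thm:cyclic} is deduced in \cite{dfs} from a computation
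of all fibers for a directed cycle. That computation gives more than the
theorem asserts, and we replace it with one pair of points.

\section{Stepwise inversion}\label{sec:inversion}

In Sections~\ref{sec:inversion}--\ref{sec:sufficiency}, $G$ is acyclic and its
nodes are numbered so that $i\to j\in D$ implies $i<j$. For every $\Lambda$
supported on $D$, the matrix $L$ is then invertible, and both $L$ and $L^{-1}$
are upper triangular. For a node $v$, let $P(v)$ be its set of parents, and put
\[
R(v)=\{j<v: j\bi v\notin B\},\qquad
M_v=(\Omega L^{-1})_{R(v),P(v)}.
\]

\begin{lemma}\label{lem:inversion}
Suppose that $M_v$ has trivial kernel for all nodes $v$ and all parameters
$(\Lambda,\Omega)$. Then $\phi_G$ is injective, and its inverse is given by
rational functions whose denominators vanish nowhere on the image of $\phi_G$.
\end{lemma}

\begin{proof}
We recover the columns of $\Lambda$ from $\Sigma=\phi_G(\Lambda,\Omega)$ in
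increasing order. Column $v$ is zero outside $P(v)$, so we may assume
$P(v)\ne\varnothing$. Since $\Omega=L^T\Sigma(I-\Lambda)$, the equations
$\Omega_{R(v),v}=0$ read
\[
(L^T\Sigma)_{R(v),P(v)}\,\Lambda_{P(v),v}=(L^T\Sigma)_{R(v),v}.
\]
The coefficient matrix is $M_v$, because $L^T\Sigma=\Omega L^{-1}$. Writing
$b_v$ for the right-hand side, we obtain
\begin{equation}\label{eq:solve}
\Lambda_{P(v),v}=(M_v^TM_v)^{-1}M_v^Tb_v,
\end{equation}
where $\det(M_v^TM_v)>0$ by hypothesis. Row $j$ of $L^T\Sigma$ is a polynomial
in $\Sigma$ and column $j$ of $\Lambda$, and only rows $j<v$ occur in $M_v$
and $b_v$. By induction, \eqref{eq:solve} expresses $\Lambda$, and with it
$\Omega=L^T\Sigma L$, through rational functions of $\Sigma$ of the required
kind.
\end{proof}

\section{Necessity of the graphical condition}\label{sec:necessity}

Write $e_1,\dots,e_m$ for the standard basis of $\R^m$, and let
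$\one_A=\sum_{i\in A}e_i$.

\begin{proposition}\label{prop:necessity}
If $G$ has an obstruction, then $\phi_G$ is not injective.
\end{proposition}

\begin{proof}
Let $A$ be an obstruction with root $v$. For each $i\in A\setminus\{v\}$,
select one child $j\in A$ and set $\lambda_{ij}=1$. Let all other entries of
$\Lambda$ be zero. Then $\Lambda\one_A=\one_A-e_v$ and row $v$ of $\Lambda$
vanishes, so
\[
L\one_A=e_v,\qquad L^Te_v=e_v.
\]
Counting each bidirected edge once, define
\[
\Omega=\sum_{i\bi j\in B_A}(e_i-e_j)(e_i-e_j)^T+e_ve_v^T
+\sum_{i\notin A}e_ie_i^T .
\]
The form $z^T\Omega z$ is a sum of squares. If it vanishes, then $z$ is
constant on the connected set $A$, zero at $v$ and zero outside $A$, so $z=0$.
Hence $\Omega\in\PD(B)$. Moreover, $\Omega\one_A=e_v$. The matrix
$\Sigma=\phi_G(\Lambda,\Omega)$ therefore satisfies
\[
\Sigma e_v=L^{-T}\Omega L^{-1}e_v=L^{-T}\Omega\one_A=L^{-T}e_v=e_v.
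\]
Thus row and column $v$ of $\Sigma$ vanish off the diagonal.

Let $S=I-2e_ve_v^T$, the diagonal matrix that changes the sign of coordinate
$v$. Conjugation by $S$ preserves zero patterns and positive definiteness, and
\begin{equation}\label{eq:flip}
\phi_G(S\Lambda S,S\Omega S)=S\Sigma S=\Sigma.
\end{equation}
The selected edges form an arborescence converging to $v$, so one of them
points to $v$. Its coefficient is $1$ in $\Lambda$ and $-1$ in $S\Lambda S$.
Hence $\Sigma$ has two distinct preimages.
\end{proof}

\begin{example}
For the graph with edges $1\to2\to3\to4$, $1\bi3$, $1\bi4$ and $2\bi4$, the
construction gives $\lambda_{12}=\lambda_{23}=\lambda_{34}=1$ and
\[
\Omega=\begin{pmatrix}2&0&-1&-1\\0&1&0&-1\\-1&0&1&0\\-1&-1&0&3\end{pmatrix},
\qquad
\Sigma=\begin{pmatrix}2&2&1&0\\2&3&2&0\\1&2&2&0\\0&0&0&1\end{pmatrix}.
\]
Negating $\lambda_{34}$, $\omega_{14}$ and $\omega_{24}$ leaves $\Sigma$
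unchanged. The same $\Lambda$ and $\Omega$ occur as submatrices in
\cite[Example~2]{dfs}, where they illustrate a rank defect.
\end{example}

\section{Sufficiency of the graphical condition}\label{sec:sufficiency}

It remains to show that the hypothesis of Lemma~\ref{lem:inversion} can fail
only in the presence of an obstruction.

\begin{proposition}\label{prop:sufficiency}
If $M_v$ has a nontrivial kernel for some $(\Lambda,\Omega)$, then $G$ has an
obstruction with root $v$.
\end{proposition}

\begin{proof}
Pad a nonzero kernel vector with zeros to obtain $y\in\R^m$ supported on
$P(v)$, and let $x=L^{-1}y$. Then $x\neq0$ and
\begin{equation}\label{eq:x}
x=\Lambda x+y,\qquad (\Omega x)_{R(v)}=0.
\end{equation}
Since $L^{-1}$ is upper triangular, $x_i=0$ for all $i\ge v$. The set
\[
A=\{i:x_i\ne0\}\cup\{v\}
\]
thus has at least two nodes, the largest being $v$. We check the two
conditions of Definition~\ref{def:obs}.

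(a) Let $x_i\ne0$. By the first equation in \eqref{eq:x}, either $y_i\neq0$,
and then $v$ is a child of $i$, or $\lambda_{ij}x_j\ne0$ for some $j$, and
then $j$ is a child of $i$ in $A$.

(b) Suppose that $(A,B_A)$ has a connected component $C$ not containing $v$.
No bidirected edge joins $C$ to $A\setminus C$, so $C\subseteq R(v)$ and
$\Omega_{C,A\setminus C}=0$. As $x$ vanishes outside $A$, the second equation
in \eqref{eq:x} gives
\[
0=(\Omega x)_C=\Omega_{C,C}\,x_C.
\]
This is impossible, because $\Omega_{C,C}$ is positive definite and $x_C\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has an obstruction, then $\phi_G$ is not injective by
Proposition~\ref{prop:necessity}. If it has none, then
Proposition~\ref{prop:sufficiency} and Lemma~\ref{lem:inversion} show that
$\phi_G$ is injective with a rational inverse.
\end{proof}

\section{Cyclic models}\label{sec:cyclic}

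On a directed cycle, the role of the sign change is played by the symmetry
$t\mapsto1/t$ of a common edge coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Label the nodes so that $1\to\cdots\to k\to1$ is a directed cycle, with
$k\ge2$, and let $Q$ be the $k\times k$ adjacency matrix of this cycle. It is
a permutation matrix, so $QQ^T=I_k$ and $I_k-tQ$ is invertible for positive
$t\ne1$. For such $t$, the block diagonal matrices
$\Lambda_t=tQ\oplus0$ and $\Omega_t=tI_k\oplus I_{m-k}$ are admissible
parameters. The inverse of their covariance matrix is
\[
(I-\Lambda_t)\Omega_t^{-1}(I-\Lambda_t)^T
=\bigl((t+t^{-1})I_k-Q-Q^T\bigr)\oplus I_{m-k},
\]
which is the same for $t=2$ and $t=1/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two parts of the graphical condition correspond to the two equations in
\eqref{eq:x}: the first forces an arborescence, and the second forces
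bidirected connectivity. The proof also gives the criterion a statistical
reading. An acyclic model fails to be globally identifiable exactly when, at
some parameter value, a variable whose structural equation has a nonzero
coefficient is independent of all the other variables. Indeed,
Theorem~\ref{thm:main} and the construction in Section~\ref{sec:necessity}
supply such a value whenever $\phi_G$ is not injective, and at any such value
\eqref{eq:flip} gives a second preimage.

\end{document}
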